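\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\setlist{itemsep=1pt,topsep=3pt,parsep=0pt}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rc}{\overline{\mathbb{R}}_{\ge 0}}
\newcommand{\pr}[1]{\xrightarrow{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

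\title{Language Edit Distance and Scored Parsing:\\ A Simpler Approximation Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{scored parsing}, the productions of a context-free grammar carry non-negative real scores, and the task is to find the cheapest derivation of a string of length $n$. Language edit distance is a special case. Dynamic programming takes cubic time, and Kociumaka and Saha obtained a $(1+\eps)$-approximation in $\Ot(\eps^{-2}n^{2.491})$ time, up to a polynomial factor in the grammar size.

We give a simpler proof of their theorem. Our parser is one loop over pairs of substring lengths, and its error analysis is one invariant: the score of a substring of length $\ell$ is overestimated by a factor of at most $\ell^{\eta}$, where $n^\eta=1+\eps$. It needs neither Valiant's recursion, nor additive error terms, nor a guess of the optimum. The running time is $\Ot(\eps^{-1.491}n^{2.491})$.
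\end{abstract}

\section{Introduction}
When a string does not conform to a grammar, one would like to know how far from conforming it is. The \emph{language edit distance} of a string $X$ from a context-free grammar $\G$ is the least number of character insertions, deletions, and substitutions after which $\G$ generates $X$. Aho and Peterson~\cite{AP72} introduced the problem for error-correcting compilers and solved it in time cubic in $n=|X|$; see also Myers~\cite{Mye95}. They treated edits as extra productions that carry a cost. This leads to the more general \emph{scored parsing} problem, which asks for a parse tree of minimum total cost.

The main theorem of Kociumaka and Saha~\cite[Theorem~2.6]{KS} states that scored parsing for a grammar of size $g$ can be approximated within a factor of $1+\eps$ in $\Ot(\eps^{-2}g^{\Oh(1)}n^{2.491})$ time. The obstacle is that fast matrix multiplication helps only after the scores are rounded to few distinct values, whereas a parse tree can have depth $\Omega(n)$, so rounding errors pile up. Their proof is the only one we know of.

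\medskip\noindent\textbf{Upper Bound.}
We reprove this theorem for arbitrary grammars and arbitrary non-negative real scores, with $\eps^{-1.491}$ in place of $\eps^{-2}$. The only outside ingredient is fast rectangular matrix multiplication, and the bounds available in 2018 suffice. We do not revisit the additive approximation or the lower bounds of~\cite{KS}.

\medskip\noindent\textbf{Simplifications.}
The proof rests on one rule:
\begin{quote}
\emph{When a substring of length $a$ is used as a part of a substring of length $\ell$, its score may be rounded up by a factor of at most $(\ell/a)^\eta$.}
\end{quote}
Along a root-to-leaf path of a parse tree, these factors telescope to $n^\eta=1+\eps$, whatever the depth. The argument of~\cite{KS} then shrinks in four places.
\begin{itemize}
\item Valiant's recursion, with its three procedures and their preconditions, becomes one loop. A single chain of inequalities shows that the loop visits the table in a valid order (Observation~\ref{obs:tiles}).
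\item The error analysis of~\cite{KS} compares two simultaneous executions and tracks a multiplicative error, an additive error, and a cap, using two potentials built from $2$-adic valuations. It becomes the invariant $M\le U\le \ell^\eta M$ between the exact and the computed scores (Lemma~\ref{lem:error}).
\item All rounding is relative, so there is no search for the magnitude of the optimum. One run approximates the scores of all substrings.
\item The $(\min,+)$ products are handled by one lemma that yields the same cost at every scale (Lemma~\ref{lem:product}), so no optimization over scales is left at the end.
\end{itemize}

\subsection{Related Works}
Two ideas below come from~\cite{KS}. One is to round one operand of each product coarsely and the other finely. The other is to multiply the rounded matrices by grouping entries either by value or by rank; our Lemma~\ref{lem:product} condenses their Lemmas~6.2 and~6.3 and Proposition~6.4. Grouping by rank appears earlier in the algorithms of Chan~\cite{Cha10} and Yuster~\cite{Yus09} for node-weighted shortest paths; see also~\cite[Lemma~4.1]{AFJVX25}. Rounding to make $(\min,+)$ products fast is classical~\cite{Zwi02}.

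Our loop uses the dyadic tiling of on-line, or relaxed, multiplication, due to Fischer and Stockmeyer~\cite{FS74} and van der Hoeven~\cite{vdH02}. Valiant's parser~\cite{Val75} has been reorganized before, by Rytter~\cite{Ryt95}, by Okhotin~\cite{Okh14}, whose formulation is used in~\cite{KS}, and by Susanina, Yaveyn, and Grigorev~\cite{SYG20}, who fill the table in layers. What we add is the telescoping rounding rule and its combination with this tiling.

Exact unit-cost language edit distance is also solvable in truly subcubic time~\cite{BGSV19}, and even in $n^{(3+\omega)/2+o(1)}$ time~\cite{CDXZ22,JPSX26}, where $\omega$ is the matrix multiplication exponent. These algorithms need structured integer scores, and the latter exponent is at least $2.5$, so they do not imply the theorem considered here. Lee~\cite{Lee02} showed that fast parsing yields fast Boolean matrix multiplication.

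\section{Preliminaries}
A \emph{scored grammar} $\G$ has a set of terminals $\Sigma$, a set of nonterminals with a start symbol $S$, and productions $A\pr{s}R$. Here $A$ is a nonterminal, $R$ is a string of symbols, and $s\ge 0$ is a real \emph{score}. The \emph{size} of $\G$ counts its symbols, its productions, and the total length of their right-hand sides. The score of a parse tree is the sum of the scores of the productions at its nodes. For $Y\in\Sigma^*$, let $s_A(Y)\in\Rc=[0,\infty]$ be the minimum score of a parse tree with root $A$ and yield $Y$, or $\infty$ if there is none. We put $s_\G=s_S$ and write $\lambda$ for the empty string.

As in~\cite{KS}, arithmetic on scores takes unit time, including rounding to a power of a given base. The notation $\Ot$ hides factors polylogarithmic in $n$, $g$, and $1/\eps$.

\begin{problem}[Approximate Scored Parsing]\label{prb:asp}
The input is a scored grammar $\G$ of size $g$, a string $X\in\Sigma^n$, and $\eps\in(0,1)$. The output is a value between $s_\G(X)$ and $(1+\eps)s_\G(X)$.
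\end{problem}

\begin{theorem}\label{thm:main}
Problem~\ref{prb:asp} has a deterministic algorithm with running time $\Ot(\eps^{-1.491}g^{\Oh(1)}n^{2.491})$.
\end{theorem}

\subsection{CNF Grammars}
A grammar is in \emph{Chomsky normal form} (CNF) if every right-hand side is one terminal or two nonterminals. The textbook conversion preserves scores (compare~\cite{BGSV19}); we include it for completeness.

\begin{lemma}\label{lem:cnf}
For a scored grammar $\G$ of size $g$, one can compute in $g^{\Oh(1)}$ time the value $s_\G(\lambda)$ and a CNF grammar $\G'$ with $s_{\G'}(Y)=s_\G(Y)$ for all $Y\neq\lambda$.
\end{lemma}
\begin{proof}
Using fresh nonterminals and productions of score $0$, make every right-hand side consist of one terminal or of at most two nonterminals. Some cheapest tree deriving $\lambda$ from $A$ repeats no nonterminal on a root-to-leaf path, so $\Oh(g)$ rounds of relaxing all productions give every $s_A(\lambda)$. Form a digraph on the nonterminals. It has an arc $(A,B)$ of weight $s$ for each $A\pr{s}B$, and one of weight $s+s_C(\lambda)$ for each $A\pr{s}BC$ and each $A\pr{s}CB$. Let $d$ denote distance in this digraph. For every production $A'\pr{s}R$ of CNF shape and every $A$ with $d(A,A')<\infty$, give $\G'$ the production $A\to R$ with score $d(A,A')+s$.

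Each production of $\G'$ expands into a derivation in $\G$ of equal score. Conversely, take a parse tree of $Y\ne\lambda$ in $\G$ with root $A$. Walk down from the root until reaching a node $A'$ that has a terminal child or two children with non-empty yields, always moving to the unique child with non-empty yield. The nodes passed and their subtrees of empty yield cost at least $d(A,A')$, so one production of $\G'$ replaces them and the production at $A'$ at no extra cost. Induction on $|Y|$ finishes the proof.
\end{proof}

\subsection{Matrix Multiplication}
Let $\omega(\kappa)$ be the exponent of multiplying an $h^\kappa\times h$ matrix by an $h\times h$ matrix. Call $\kappa\in[1,\frac32]$ \emph{admissible} if $\omega(\kappa)<4-\kappa$. For such $\kappa$, a Boolean product of this shape takes $\Oh(h^{4-\kappa})$ time.

\begin{fact}\label{fct:mm}
The value $\kappa=1.3415$ is admissible, and it satisfies $2/\kappa<1.491$.
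\end{fact}
\begin{proof}
Le Gall and Urrutia~\cite[Table~3]{LU18} show that $\omega(1.3)\le 2.621644$ and $\omega(1.4)\le 2.708400$. The function $\omega(\cdot)$ is convex~\cite{LR83}, so $\omega(1.3415)\le 0.585\cdot 2.621644+0.415\cdot 2.708400<2.658<4-1.3415$.
\end{proof}

The $(\min,+)$ product of matrices over $\Rc$ is $(P\star Q)[i,j]=\min_k(P[i,k]+Q[k,j])$. Minima of matrices and additions of a scalar are taken entrywise.

\section{CYK Parser}
Until Section~\ref{sec:cor}, we fix a CNF grammar $\G$ of size $g$ and a string $X=X[0\dd n)$ with $n\ge 2$. For a nonterminal $A$ and $0\le i<j\le n$, let $M_A[i,j]=s_A(X[i\dd j))$. We call $j-i$ the \emph{length} of this entry. Our goal is to approximate $M_S[0,n]$. Looking at the root of a parse tree gives the Cocke--Younger--Kasami recurrence~\cite{You67}.

\begin{observation}\label{obs:cyk}
The entry $M_A[i,i+1]$ is the least score of a production $A\to X[i]$, or $\infty$ if there is none. For $j-i\ge 2$,
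\[M_A[i,j]=\min_{A\pr{s}BC}\ \min_{i<k<j}\ \bigl(s+M_B[i,k]+M_C[k,j]\bigr).\]
\end{observation}

\section{Approximate Parser}
We evaluate this recurrence in batches. A batch consists of all splits whose two parts have lengths $a=k-i$ and $b=j-k$ in two prescribed ranges.

\subsection{Notation}
\begin{definition}
A \emph{tile} is a pair $(p,q)$ of positive integers such that $m=\min(p,q)$ is a power of two that divides both $p$ and $q$. The tile has \emph{size} $m$, and it \emph{covers} the pairs $(a,b)\in[p\dd p+m)\times[q\dd q+m)$.
\end{definition}

\begin{observation}\label{obs:tiles}
Every pair $(a,b)$ of positive integers is covered by a tile. Every tile $(p,q)$ that covers it satisfies
\[\max(a,b)<p+q\le a+b.\]
\end{observation}
\begin{proof}
Let $m$ be the largest power of two not exceeding $\min(a,b)$. Rounding $a$ and $b$ down to multiples of $m$ gives a covering tile. For any covering tile, $p\le a<p+m\le p+q$, and symmetrically $q\le b<p+q$.
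\end{proof}

Set $\eta=\log_n(1+\eps)$, so that $\frac{\eps}{2\ln n}\le\eta\le 1$. For $\beta>1$, let $\ceil{x}_\beta$ be the least integer power of $\beta$ that is at least $x$, with $\ceil{0}_\beta=0$ and $\ceil{\infty}_\beta=\infty$. Thus $x\le\ceil{x}_\beta\le\beta x$. For a matrix $U$ indexed by $[0\dd n]^2$ and for $p\ge m$, define the \emph{rounded band}
\[U^{p,m}[i,j]=\begin{cases}\ceil{U[i,j]}_\beta&\text{if }p\le j-i<p+m,\\ \infty&\text{otherwise,}\end{cases}
\qquad\text{where }\beta=\Bigl(1+\frac{m}{2p}\Bigr)^{\eta}.\]

\subsection{Implementation}
The parser keeps a matrix $U_A$ for every nonterminal $A$. Section~\ref{sec:time} explains how to carry out line~\ref{ln:update} quickly.

\begin{algorithm}[H]
\caption{The approximate parser.}\label{alg:parser}
Set $U_A[i,i+1]:=M_A[i,i+1]$ for all $A$ and $i$, and set all other entries to $\infty$\;
\ForEach{tile $(p,q)$ with $p+q\le n$, in non-decreasing order of $p+q$}{
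  $m:=\min(p,q)$\;
  \ForEach{production $A\pr{s}BC$}{
    $U_A:=\min\bigl(U_A,\ s+U_B^{p,m}\star U_C^{q,m}\bigr)$\;\label{ln:update}
  }
}
\Return{$U_S[0,n]$}\;
\end{algorithm}

\subsection{Correctness}
By Observation~\ref{obs:tiles}, the bands of a tile $(p,q)$ contain only entries of length less than $p+q$, and the tile changes only entries of length at least $p+q$. Because of the order of the loop, an entry never changes once it has been used in a band. From now on, $U_A$ therefore denotes the final matrix.

\begin{lemma}\label{lem:error}
For every nonterminal $A$ and all $0\le i<j\le n$,
\[M_A[i,j]\le U_A[i,j]\le (j-i)^\eta M_A[i,j].\]
\end{lemma}
\begin{proof}
We use induction on $\ell=j-i$. Entries of length $1$ are exact, so let $\ell\ge2$. The entry $U_A[i,j]$ is the minimum of the terms
\begin{equation}\label{eq:term}
s+U_B^{p,m}[i,k]+U_C^{q,m}[k,j]
\end{equation}
over all productions $A\pr{s}BC$, all $k\in(i\dd j)$, and all tiles $(p,q)$ covering $(a,b)=(k-i,j-k)$. By Observation~\ref{obs:tiles}, each $k$ has such a tile, and the loop visits it since $p+q\le\ell\le n$.

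Fix one term. As $a<2p$ and $m\le b$, we have $(1+\frac{m}{2p})a\le a+m\le\ell$. The inductive hypothesis gives
\[M_B[i,k]\le U_B^{p,m}[i,k]\le\Bigl(1+\frac{m}{2p}\Bigr)^{\eta}a^\eta M_B[i,k]\le\ell^\eta M_B[i,k],\]
and symmetrically $M_C[k,j]\le U_C^{q,m}[k,j]\le\ell^\eta M_C[k,j]$. So~\eqref{eq:term} lies between $s+M_B[i,k]+M_C[k,j]$ and $\ell^\eta$ times this value. Now take minima and apply Observation~\ref{obs:cyk}.
\end{proof}

In particular, $M_A[i,j]\le U_A[i,j]\le(1+\eps)M_A[i,j]$ holds for all entries.

\section{Running Time}\label{sec:time}
We first show that rounded bands have few distinct entries, and then that matrices with few distinct entries can be multiplied quickly.

\begin{lemma}\label{lem:few}
There is $r=\Ot(g/\eps)$ such that every band $U_A^{p,m}$ has at most $rp/m$ distinct entries.
\end{lemma}
\begin{proof}
A parse tree of a substring of $X$ uses fewer than $2n$ productions, so its score lies in $[c,2nc]$, where $c$ is the largest production score in it. By Lemma~\ref{lem:error}, every entry of $U_A$ other than $0$ and $\infty$ thus lies in one of at most $g$ intervals $[c,4nc]$ with $c>0$. The base of the band satisfies $\ln\beta\ge\frac{\eta m}{4p}$. Hence rounding maps an interval $[x,y]$ with $x>0$ to at most
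\begin{equation}\label{eq:count}
2+\log_\beta\frac yx\ \le\ \frac pm\Bigl(2+\frac4\eta\ln\frac yx\Bigr)
\end{equation}
values. Counting $0$ and $\infty$ as well, we may take $r=2+g(2+\frac4\eta\ln(4n))$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\kappa$ be admissible, and let $P$ and $Q$ be $m\times m$ matrices over $\Rc$. If one of them has at most $r$ distinct entries and the other has at most $N/m$, then $P\star Q$ can be computed in $\Ot(rm^2N^{2/\kappa-1})$ time.
\end{lemma}
\begin{proof}
By transposition, assume that $Q$ has at most $r$ distinct entries. We treat each finite value $v$ of $Q$ separately. Let $Z$ be the Boolean matrix marking the occurrences of $v$ in $Q$. It suffices to compute
\[W[i,j]=\min\{P[i,k]:Z[k,j]=1\}\]
for all $i,j$, since $P\star Q$ is the minimum of the matrices $v+W$.

Put $h=\min(m,\ceil{N^{1/\kappa}})$. For each row $i$, sort the indices $k$ by $P[i,k]$ and cut the sorted list into consecutive \emph{groups}.
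\begin{itemize}
\item If $h=m$, make at most $\ceil{m^{\kappa-1}}$ groups of at most $\ceil{m^{2-\kappa}}$ indices each.
\item If $h<m$, cut exactly where the value changes. This makes at most $N/m\le h^\kappa/m$ groups.
\end{itemize}
In both cases, all rows together have at most $2h^\kappa$ groups. Let $E$ be the Boolean matrix whose rows are the indicator vectors of these groups. For each $(i,j)$, the Boolean product $EZ$ reveals the first group of row $i$ that contains an index $k$ with $Z[k,j]=1$. If there is none, then $W[i,j]=\infty$. Otherwise, the minimum $W[i,j]$ is attained in that group. If $h=m$, we find it by scanning the group, and if $h<m$, it is the common value of the group.

Cutting $Z$ into $h\times h$ blocks, we obtain $EZ$ from $\Oh(m^2/h^2)$ products that take $\Oh(h^{4-\kappa})$ time each, for a total of $\Oh(m^2h^{2-\kappa})$. The scans fit in the same bound. So do writing $E$ and reading $EZ$, because $mh^\kappa\le m^2h^{\kappa-1}\le m^2h^{2-\kappa}$. Sorting takes $\Ot(m^2)$ time. Finally, $h^{2-\kappa}=\Oh(N^{2/\kappa-1})$.
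\end{proof}

\begin{theorem}\label{thm:cnf}
For every fixed admissible $\kappa$, Algorithm~\ref{alg:parser} can be implemented in $\Ot\bigl(gn\,(gn/\eps)^{2/\kappa}\bigr)$ time.
\end{theorem}
\begin{proof}
Consider line~\ref{ln:update} for a tile of size $m$. Split the range of the middle index $k$ into $\Oh(n/m)$ blocks of at most $m$ consecutive values. For $k$ in one block, the finite entries of $U_B^{p,m}$ lie in at most $2m$ consecutive rows, and those of $U_C^{q,m}$ lie in at most $2m$ consecutive columns. The line thus amounts to $\Oh(n/m)$ products of $m\times m$ submatrices, padded with $\infty$, and it touches only $\Oh(nm)$ entries.

One of $p$ and $q$ equals $m$, and the other is at most $n$. By Lemma~\ref{lem:few}, one factor of each product has at most $r$ distinct entries, and the other has at most $rn/m$. By Lemma~\ref{lem:product} with $N=rn$, the line takes
\[\Ot\Bigl(\frac nm\cdot rm^2(rn)^{2/\kappa-1}\Bigr)=\Ot\bigl(m\,(rn)^{2/\kappa}\bigr)\]
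time. There are at most $g$ productions, at most $2n/m$ tiles of size $m$, and $\Oh(\log n)$ sizes. Including the $\Oh(gn^2)$-time initialization, the total is
\begin{equation}\label{eq:total}
\Ot\bigl(gn\,(rn)^{2/\kappa}\bigr),
\end{equation}
and $r=\Ot(g/\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:cnf}; for $n\le1$, the answer can then be read off. For $n\ge2$, run Algorithm~\ref{alg:parser} on the CNF grammar, whose size is $g^{\Oh(1)}$. The output is correct by Lemma~\ref{lem:error}, and the time bound follows from Theorem~\ref{thm:cnf} and Fact~\ref{fct:mm}.
\end{proof}

\noindent Note: Any better admissible $\kappa$ improves both exponents. Building on the bound $\omega\le 9/4$~\cite{OAI26}, a preprint of Uzna\'nski~\cite[Corollary~1.2]{Uzn26} gives $\omega(\kappa)\le1+\kappa+\frac1{4\kappa}$ for $\kappa\ge\frac12$. With it, every $\kappa\in[1,\frac{3+\sqrt7}{4})$ is admissible, and the running time becomes $\Ot(\eps^{-1.417}g^{\Oh(1)}n^{2.417})$. This gain is due to matrix multiplication rather than to our parser. If $\omega=2$, then every $\kappa\in[1,\frac32)$ is admissible, and the bound approaches the $\eps^{-4/3}n^{7/3}$ noted in~\cite{KS}.

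\section{Language Edit Distance and Grammar Size}\label{sec:cor}
We close with two consequences, which the proof of Theorem~\ref{thm:main} does not use. The first is the reduction of Aho and Peterson~\cite{AP72}.

\begin{corollary}
Language edit distance can be $(1+\eps)$-approximated in $\Ot(\eps^{-1.491}g^{\Oh(1)}n^{2.491})$ time.
\end{corollary}
\begin{proof}
Give every production score $0$, and replace every terminal $\sigma$ in it by a new nonterminal $T_\sigma$. Add a nonterminal $D$, a new start symbol $S'$, and, for all $\sigma,\tau\in\Sigma$, the productions
\[S'\pr{0}SD,\qquad D\pr{0}\lambda,\qquad D\pr{1}\tau D,\qquad T_\sigma\pr{1}\lambda,\qquad T_\sigma\pr{[\sigma\ne\tau]}D\tau.\]
A parse tree of $X$ specifies a string $Y$ of the original language and an alignment of $X$ with $Y$. Each character $\sigma$ of $Y$ is either inserted or aligned with a character $\tau$ of $X$, and the characters derived from $D$ are deleted. The score of the tree is the number of edits. Every alignment with every such $Y$ arises in this way, by attaching each deleted character to the next aligned one or to the final $D$. Now apply Theorem~\ref{thm:main}.
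\end{proof}

For CNF grammars, the running time in~\cite[Section~6]{KS} is linear in $g$. We can match this too, by first locating the optimum roughly.

\begin{corollary}
For CNF grammars, Problem~\ref{prb:asp} can be solved in $\Ot(\eps^{-1.491}g\,n^{2.491})$ time.
\end{corollary}
\begin{proof}
Assume $n\ge 2$. Let $c$ be the least production score such that $X$ can be derived using only productions of score at most $c$. We find $c$ by binary search. Each test runs Algorithm~\ref{alg:parser} on the allowed productions with their scores set to $0$, and then~\eqref{eq:total} holds with $r=2$. If $c$ does not exist, the answer is $\infty$, and if $c=0$, the answer is $0$. Otherwise, $c\le s_\G(X)\le 2nc$.

Discard the productions of score above $2nc$, and raise all scores below $\frac{\eps c}{2n}$ to this value. The optimum does not decrease, and it grows by at most $\eps c\le\eps s_\G(X)$. Run Algorithm~\ref{alg:parser} on the new grammar. By Lemma~\ref{lem:error}, all finite entries of the matrices $U_A$ now lie in the single interval $[\frac{\eps c}{2n},8n^2c]$. By~\eqref{eq:count}, the bound~\eqref{eq:total} thus holds with $r=\Ot(1/\eps)$. The result is a $(1+\eps)^2$-approximation, so it suffices to start from $\eps/3$.
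\end{proof}

\end{document}
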